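\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\FR}{\mathrm{FR}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lk}{lk}

\title{An exact criterion for selection-structure Borsuk--Ulam theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sober\'on recently extended the Radon-type form of Fan's covering theorem to selection structures that satisfy a connectivity hypothesis. We replace that hypothesis by the solvability of a finite linear system over $\ff_2$. The new condition is exact: it holds if and only if the theorem is true for the structure and remains true when ordinary colors are added. When no colors may be added, we prove that the validity of the theorem is undecidable, already on $S^2$.

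The new cases include matroids with a budget and graphs of large treewidth. We also weaken the hypothesis of the corresponding Volovikov-type theorem and give an application to mass partitions.
\end{abstract}

\maketitle

\section{Introduction}

Fan's theorem \cite{Fan} refines the Borsuk--Ulam theorem by describing intersections that must occur in an antipodal covering of a sphere by any number of closed sets. Frick and Wellner discovered that such intersections are dictated by Radon partitions. Fan's statement is the case of points on the moment curve.

\begin{theorem}[Frick, Wellner 2025 \cite{FW25}]\label{thm:fw}
Take points $x_1,\dots,x_m\in\rr^{d-1}$ and closed sets $A_1,\dots,A_m\subset S^d$ such that $A_i\cap(-A_i)=\emptyset$ for each $i$ and the sets $\pm A_i$ cover $S^d$. Then some point lies in $A_i$ for all $i\in P_+$ and in $-A_i$ for all $i\in P_-$, where $P_+,P_-\subseteq[m]$ are disjoint and $\conv\{x_i:i\in P_+\}$ meets $\conv\{x_i:i\in P_-\}$.
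\end{theorem}

Colorful forms of Fan's theorem appear in \cite{MS,FW23,FW25}. In other parts of discrete geometry, color classes have been replaced by matroids \cite{KM,Hol,McG} and by certain non-matroidal complexes \cite{Bla,BKZ,BP}. Sober\'on introduced selection structures as a common setting for results of this kind \cite{SobA}, and used them to generalize Theorem~\ref{thm:fw} \cite{SobB}. The purpose of this paper is to determine for which structures that generalization holds.

\begin{definition}
A \emph{selection structure} on a finite set $W$ of \emph{colors} is a pair $\Sigma=(\kk,\LL)$, where $\kk$ is a simplicial complex on $W$ and $\LL\subseteq 2^W$ is nonempty and upward closed. Given closed sets $A^w_i\subseteq S^d$ for $w\in W$ and $i\in[m]$, the color $w$ is \emph{present} at $x$ if $x\in A^w_i\cup(-A^w_i)$ for some $i$. The sets form a \emph{$\Sigma$-cover} if the set of colors present at each point belongs to $\LL$.

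We say that $\Sigma$ has the \emph{Fan--Radon property} $\FR(d)$ if, for every $m$, every $\Sigma$-cover of $S^d$, and all points $x^w_i\in\rr^{d-1}$, there are $x\in S^d$ and disjoint sets $P_+,P_-\subseteq W\times[m]$ such that
\begin{enumerate}
\item[(i)] $\conv\{x^w_i:(w,i)\in P_+\}\cap\conv\{x^w_i:(w,i)\in P_-\}\ne\emptyset$;
\item[(ii)] $x\in A^w_i$ for $(w,i)\in P_+$, and $x\in-A^w_i$ for $(w,i)\in P_-$;
\item[(iii)] the colors of the pairs in $P_+\cup P_-$ are distinct and form a face of $\kk$ with $d+1$ elements.
\end{enumerate}
\end{definition}

Being a $\Sigma$-cover is equivalent to the covering hypothesis in \cite{SobB}. A \emph{parallel expansion} of a complex replaces each vertex by a nonempty finite set of copies; copies of distinct vertices span a face when the original vertices do. Write $\kk[U]$ for the subcomplex induced on $U$. Sober\'on calls $\Sigma$ \emph{$d$-admissible} if, for each $U\in\LL$, all parallel expansions of $\kk[U]$ are $(d-1)$-connected and all facets of $\kk[U]$ are facets of $\kk$.

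\begin{theorem}[Sober\'on 2026 \cite{SobB}]\label{thm:soberon}
Let $\Sigma$ be $d$-admissible. Consider points $x^w_i\in\rr^{d-1}$ and a $\Sigma$-cover of $S^d$ with
\begin{equation}\label{eq:disjoint}
A^u_i\cap(-A^w_i)=\emptyset\qquad\text{for all $i$ and all edges $\{u,w\}$ of $\kk$.}
\end{equation}
Then {\rm(i)} and {\rm(ii)} hold for some $x$ and disjoint $P_+,P_-$ whose colors are distinct and form a facet of $\kk$, with no index $i$ occurring in both $P_+$ and $P_-$.
\end{theorem}

For an admissible structure this conclusion follows from $\FR(d)$. Extend the face in (iii) to a facet using colors present at $x$; the last assertion then follows from (ii) and \eqref{eq:disjoint}.

Admissibility is far from necessary. For instance, adding faces to $\kk$ can destroy it but cannot destroy $\FR(d)$. We replace it by the following condition.

\begin{definition}\label{def:selector}
A \emph{list} is a tuple $\UU=(U_j)_{j\in I}$ with $I\subseteq[d+1]$ and $U_j\in\LL$. Put $|\UU|=|I|$. Let $\kk\langle\UU\rangle$ be the complex whose faces are the sets of pairs $(w,j)$, with $j\in I$ and $w\in U_j$, whose colors $w$ are distinct and form a face of $\kk$. Deleting an entry of $\UU$ gives a subcomplex.

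Let $p$ be a prime. A \emph{$d$-selector mod $p$} assigns to each list with $|\UU|\le d$ a chain $c(\UU)$ of dimension $|\UU|-1$ in the augmented chain complex of $\kk\langle\UU\rangle$ over $\ff_p$. The empty list receives the empty face. Writing $I=\{j_0<j_1<\cdots\}$ and
\[
z(\UU)=\sum_k(-1)^k\,c(\UU\setminus j_k),
\]
we require the following.
\begin{enumerate}
\item[(S1)] If $1\le|\UU|\le d$, then $\partial c(\UU)=z(\UU)$.
\item[(S2)] If $|\UU|=d+1$, then $\alpha(z(\UU))=0$ in $\ff_p$ for every \emph{integer} $(d-1)$-cocycle $\alpha$ of $\kk\langle\UU\rangle$.
\end{enumerate}
\end{definition}

These conditions are a finite, computable system of linear equations over $\ff_p$. Note that (S2) holds whenever $z(\UU)$ is a boundary.

Both $\FR(d)$ and Definition~\ref{def:selector} depend only on the $d$-skeleton $\kk^{(d)}$. With $d$ fixed, let $O$ be a set of $t$ new colors and put
\[
\Sigma^{+t}=\bigl(\kk^{(d)}*2^{O},\ \{U\cup O:U\in\LL\}\bigr).
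\]
The new colors are \emph{ordinary}: as in the classical colorful theorems, each must cover the whole sphere, and each can be added to any face. We can now state the main theorem.

\begin{theorem}[Exact Fan--Radon criterion]\label{thm:main}
For every selection structure $\Sigma$ and every $d\ge1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma$ has a $d$-selector mod $2$.
\item[(b)] $\Sigma^{+t}$ has the property $\FR(d+t)$ for every $t\ge0$.
\item[(c)] $\Sigma^{+t}$ has the property $\FR(d+t)$ for infinitely many $t$.
\end{enumerate}
Every $d$-admissible structure satisfies {\rm(a)}.
\end{theorem}

The case $t=0$ of (b) contains Theorem~\ref{thm:soberon}. The converse says that no larger class of structures satisfies the theorem and is closed under adding an ordinary color. The counterexamples we construct when (a) fails satisfy \eqref{eq:disjoint} and admit no solution on any face, so the equivalence is unaffected by the differences between $\FR(d)$ and the wording of Theorem~\ref{thm:soberon}.

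One would like a criterion for $\FR(d)$ itself, with no added colors. No effective criterion exists.

\begin{theorem}[Undecidability]\label{thm:undecidable}
There is no algorithm that decides whether a given selection structure has the property $\FR(2)$, even when $\kk$ is pure of dimension $2$.
\end{theorem}

In particular, some structures have $\FR(2)$ but no selector, so the added colors in Theorem~\ref{thm:main} cannot be dispensed with.

Selectors also give concrete new theorems. For example, assign costs to the elements of a matroid of rank $d+1$. If the colors present at each point contain a basis within a given budget, then the Radon partition can be found on a basis within the same budget (Corollary~\ref{cor:budget}).

Section~\ref{sec:sufficient} proves that selectors suffice, and Section~\ref{sec:necessary} proves the converse. Theorem~\ref{thm:undecidable} is proved in Section~\ref{sec:undecidable}. Section~\ref{sec:special} contains specializations, Section~\ref{sec:volovikov} the prime-power version, and Section~\ref{sec:fair} an application to fair partitions.

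\section{Selector generalizations of Fan's theorem}\label{sec:sufficient}

The argument in \cite{SobB} maps the sphere into a parallel expansion, one skeleton at a time. We follow that plan with chain maps, in the spirit of Meshulam's homological Sperner lemma \cite{Mes}.

To cover Section~\ref{sec:volovikov} at the same time, let $G=(\zz_p)^a$, and let $V$ be an $n$-dimensional real representation of $G$ with no nonzero fixed vector. Its unit sphere is $S(V)$. For Theorem~\ref{thm:main} we only need $G=\zz_2$, where the join $G^{*(n+1)}$ is $S^n$ and $V$ is $\rr^n$ with the sign action. The next lemma is the usual chain-level form of the theorems of Borsuk--Ulam and Volovikov \cite{Vol}.

\begin{lemma}\label{lem:chain}
Let $T$ be a $G$-invariant triangulation of $G^{*(n+1)}$. Let $\phi$ be an equivariant, augmentation-preserving chain map over $\ff_p$ from the $(n-1)$-skeleton of $T$ to the singular chains of $S(V)$. Then $[\phi(\partial\tau)]\ne0$ in $\widetilde H_{n-1}(S(V);\ff_p)$ for some $n$-simplex $\tau$.
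\end{lemma}

\begin{proof}
The group $G$ acts trivially on $\widetilde H_{n-1}(S(V);\ff_p)=\ff_p$, so $o_\phi(\tau)=[\phi(\partial\tau)]$ is an $n$-cochain of $T/G$. Let $\phi'$ be another such map. Since $T$ is free and $S(V)$ is $(n-2)$-connected, there is an equivariant chain homotopy $h$ between $\phi$ and $\phi'$ in degrees at most $n-2$. Then $o_\phi-o_{\phi'}$ is the coboundary of $\rho\mapsto[\phi(\rho)-\phi'(\rho)-h(\partial\rho)]$.

Take $\phi'$ to be induced by an equivariant continuous map. This shows that $o_\phi$ represents the mod $p$ Euler class of $V$ on $T/G$. In $H^n(G;\ff_p)$ this class is a product of nonzero linear forms in a polynomial subalgebra, so it is nonzero. Restriction to $H^n(T/G;\ff_p)$ is injective because $T$ is $(n-1)$-connected.
\end{proof}

We define $\Sigma$-covers of $G^{*(n+1)}$ as before, using the translates $gA^w_i$ in place of $\pm A^w_i$. The \emph{nerve} $\nn$ of such a cover has as faces the sets of triples $(w,g,i)$ whose colors are distinct and form a face of $\kk^{(n)}$, and whose sets $gA^w_i$ have a common point. The group $G$ acts freely on $\nn$.

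\begin{theorem}\label{thm:nerve}
Suppose that $\Sigma$ has an $n$-selector mod $p$, and let $\nn$ be the nerve of a $\Sigma$-cover of $G^{*(n+1)}$. Then every continuous equivariant map $\Phi:|\nn|\to V$ has a zero in some closed $n$-dimensional face.
\end{theorem}

\begin{proof}
Suppose not. Normalizing $\Phi$ gives an equivariant map from the union of the closed $n$-faces to $S(V)$. The remaining faces have dimension at most $n-1$, so it extends to an equivariant map $\Psi:|\nn|\to S(V)$.

Choose an invariant triangulation $T$ so fine that any sets $gA^w_i$ that all meet one simplex have a common point. We may take $T$ to be a barycentric subdivision. Its vertices then have invariant types in $[n+1]$, distinct on each simplex, and we orient simplices by type.

For a vertex $v$, let $U(v)\in\LL$ be the set of colors present at $v$. For each $w\in U(v)$ choose a triple $\ell(v,w)=(w,g,i)$ with $v\in gA^w_i$, equivariantly in $v$. A simplex $\tau$ with vertices $v_j$ of types $j\in I$ determines a list $\UU(\tau)=(U(v_j))_{j\in I}$ and a simplicial map
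\[
\psi_\tau:\kk^{(n)}\langle\UU(\tau)\rangle\to\nn,\qquad (w,j)\mapsto\ell(v_j,w).
\]
These maps are compatible with passing to faces of $\tau$. Moreover, $\UU(g\tau)=\UU(\tau)$ and $\psi_{g\tau}=g\psi_\tau$.

Use a fixed order on $W$ to regard simplicial chains as singular chains. For $\dim\tau\le n-1$ put $\phi(\tau)=(\Psi\psi_\tau)_\#\,c(\UU(\tau))$. By (S1), $\phi$ is an equivariant, augmentation-preserving chain map. For an $n$-simplex $\tau$ we have $\phi(\partial\tau)=(\Psi\psi_\tau)_\#\,z(\UU(\tau))$. A generator of $\widetilde H^{n-1}(S(V);\zz)$ pulls back to an integer class, so by (S2) it vanishes on $\phi(\partial\tau)$. Hence $[\phi(\partial\tau)]=0$ for every $\tau$, contradicting Lemma~\ref{lem:chain}.
\end{proof}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)} in Theorem~\ref{thm:main}]
For $t=0$, apply Theorem~\ref{thm:nerve} to the simplexwise linear map with $\Phi(w,\pm,i)=\pm(x^w_i,1)$. Split a $d$-face containing a zero into $P_+$ and $P_-$ according to sign. The last coordinate shows that each part has total weight $1/2$, and the other coordinates give (i). Conditions (ii) and (iii) hold by the definition of the nerve.

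By induction, it remains to construct a $(d+1)$-selector $c^+$ mod $2$ for $\Sigma^{+1}$. Call the new color $o$. Given a list $\UU$ on $I\subseteq[d+2]$, let $\UU'$ be the list for $\Sigma$ obtained by restricting to $I\cap[d+1]$ and deleting $o$ from each entry. For $|I|\le d+1$ put
\[
c^+(\UU)=\begin{cases}
c(\UU')*(o,d+2)&\text{if }d+2\in I,\\
z(\UU')*(o,1)&\text{if }I=[d+1],\\
c(\UU')&\text{otherwise.}
\end{cases}
\]
Condition (S1) follows from $\partial(b*v)=(\partial b)*v+b$ and $\partial z(\UU')=0$. For $I=[d+2]$, the cycle in (S2) is $z(\UU')*(o,1)+z(\UU')*(o,d+2)$. If $\alpha$ is an integer $d$-cocycle, then
\[
\sigma\mapsto\alpha(\sigma*(o,1))-\alpha(\sigma*(o,d+2))
\]
is an integer $(d-1)$-cocycle of $\kk\langle\UU'\rangle$. It vanishes on $z(\UU')$, which gives (S2) for $c^+$.
\end{proof}

The next proposition supplies selectors. With $\kk_U=\kk[U]$, it proves the last assertion of Theorem~\ref{thm:main}. Its hypothesis is related to Norin's higher-dimensional brambles \cite{Nor} (see also \cite[Section 4.6]{LNW}), and the splitting in its proof is the homological form of the inflation formula in \cite{BWW}.

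\begin{proposition}\label{prop:family}
Suppose we are given subcomplexes $\kk_U\subseteq\kk[U]$ for $U\in\LL$, with $\kk_U\subseteq\kk_{U'}$ whenever $U\subseteq U'$. If every parallel expansion of every $\kk_U$ has vanishing reduced homology over $\ff_p$ in degrees below $d$, then $\Sigma$ has a $d$-selector mod $p$. The vanishing hypothesis holds if each $\kk_U$ is $d$-dimensional and Cohen--Macaulay over $\ff_p$.
\end{proposition}

\begin{proof}
For a nonempty list $\UU$ with union $U$, let $\Delta(\UU)$ consist of the faces of $\kk\langle\UU\rangle$ whose colors form a face of $\kk_U$. This is a parallel expansion of $\kk_U$, and it grows with $\UU$. We choose $c(\UU)$ in $\Delta(\UU)$ by induction on $|\UU|$. The chain $z(\UU)$ is a cycle of $\Delta(\UU)$ of dimension $|\UU|-2<d$, so it is a boundary. This gives both (S1) and (S2).

For the last claim, distinguish one copy $w^0$ of each vertex $w$, and replace every other copy $w^k$ by $w^k-w^0$ in the basis of chains. The augmented chain complex of the expansion splits into copies of the augmented chain complexes of the links $\lk\sigma$, shifted up by $|\sigma|$. In the Cohen--Macaulay case, $\lk\sigma$ has no reduced homology below degree $d-|\sigma|$.
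\end{proof}

\section{Necessity of selectors}\label{sec:necessary}

We prove (c)$\Rightarrow$(a) in two steps. First we show that, without a selector, some nerve admits a continuous odd map with no zero. Then we use further ordinary colors to turn that map into a configuration of points.

\begin{proposition}\label{prop:extract}
If $\Sigma$ has no $d$-selector mod $2$, then for some $n=d+t$ there is a $\Sigma^{+t}$-cover of $S^n$ whose nerve admits a continuous odd map to $S^{n-1}$.
\end{proposition}

\begin{proof}
We construct one cover and show that, if its nerve has no such map, then a selector exists. Assume $\dim\kk\le d$. Regard the lists as the faces of a complex $P$ with vertex set $\LL\times[d+1]$, and realize $P$ in the standard simplex of $\rr^N$, where $N=|\LL|(d+1)$. Fix an even integer $n=d+t\ge2N$.

\smallskip
\emph{Step 1: the cover.} The formula
\[
\iota(y,\theta)=[\,y\cos\theta:y\sin\theta:0\,],\qquad \theta\in\rr/\pi\zz,
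\]
embeds $|P|\times S^1$ in $\RP^n$, and each circle $\{y\}\times S^1$ becomes a noncontractible loop. For a nonempty face $\tau$ of $P$ put $Q_\tau=\iota(\tau\times S^1)$. By compactness there is $\varepsilon>0$ such that any faces $\tau$ whose sets $Q_\tau$ all come within $\varepsilon$ of one point have a common vertex.

Let $T$ be a fine PL triangulation of $\RP^n$. Mod $2$, the $k$-chains of its dual cell decomposition are the $(n-k)$-cochains of $T$. Approximate $\iota$ by a cellular map to the dual decomposition, keeping each cell inside the smallest subcomplex that contains its original image. Let $\kappa_\tau\in C^{n-|\tau|}(T;\ff_2)$ be the image of the chain $\tau\times S^1$. Write $\omega$ for the generator of $H^1(\RP^n;\ff_2)$. Then:
\begin{itemize}
\item if $|\tau|=1$, then $\kappa_\tau$ is a cocycle representing $\omega^{n-1}$;
\item if $|\tau|\ge2$, then $\delta\kappa_\tau=\sum_{\tau'}\kappa_{\tau'}$, where $\tau'$ runs over the facets of $\tau$;
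\item if $T$ is fine enough, every simplex with a face in the support of $\kappa_\tau$ lies within $\varepsilon$ of $Q_\tau$.
\end{itemize}
Assign to each vertex $v$ of $T$ a vertex $\ell(v)=(U(v),j(v))$ of $P$, so that $\ell(v)\in\tau$ whenever $v$ is within $\varepsilon$ of $Q_\tau$. Thus
\begin{equation}\label{eq:local}
\ell(v)\in\tau\quad\text{for all vertices $v$ of a simplex with a face in the support of $\kappa_\tau$.}
\end{equation}

The dual cell of $v$ lifts to two antipodal closed cells in $S^n$. For $w\in U(v)\cup O$, let $A^w_v$ be one of these lifts, and let $A^w_v=\emptyset$ for other $w$. These sets form a $\Sigma^{+t}$-cover. Let $\nn$ be its nerve and $B=\nn/\zz_2$. The faces of $B$ are the sets of pairs $(w,v)$, with $w\in U(v)\cup O$, whose colors are distinct and form a face of $\kk*2^O$, and whose vertices $v$ span a simplex of $T$. The projection $\pi:B\to T$ is simplicial, and $\pi^*\omega$ classifies the double cover $\nn\to B$.

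\smallskip
\emph{Step 2: a cycle.} Suppose that $\nn$ has no odd map to $S^{n-1}$. Such a map is the same as a unit section of the sum of $n$ copies of the line bundle associated with $\nn\to B$. This bundle is orientable, since $n$ is even. As $\dim B\le n$, its Euler class is the only obstruction to a section, so this class is nonzero.

The Euler class is the integral Bockstein of $\pi^*\omega^{n-1}$ (compare \cite{CF}). Indeed, in $H^n(\RP^\infty;\zz)=\zz_2$ both classes reduce to $\omega^n$. Hence $\pi^*\omega^{n-1}$ is not the reduction of an integer class. By duality over $\ff_2$, there is a mod $2$ cycle $\zeta$ of dimension $n-1$ in $B$ with
\begin{equation}\label{eq:zeta}
\langle\pi^*\omega^{n-1},\zeta\rangle=1,\qquad
\langle\gamma,\zeta\rangle=0\ \text{ for every integer $(n-1)$-cocycle $\gamma$.}
\end{equation}

\smallskip
\emph{Step 3: the selector.} Order the colors so that those in $O$ come first. This orders the vertices of each simplex of $B$, and we use this order for cup and cap products, with the first cochain evaluated on the front face. A simplex has at most $t$ vertices with colors in $O$. Therefore the last $d$ vertices of an $(n-1)$-simplex, and the last $d+1$ vertices of an $n$-simplex, have colors in $W$.

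Let $B_\tau$ be the subcomplex of $B$ induced on the vertices $(w,v)$ with $w\in W$ and $\ell(v)\in\tau$. The rule $(w,v)\mapsto(w,j(v))$ defines simplicial maps $\chi:B_\tau\to\kk\langle\tau\rangle$, compatible as $\tau$ varies. For $1\le|\tau|\le d$, the chain $\zeta\frown\pi^*\kappa_\tau$ has dimension $|\tau|-1$. By \eqref{eq:local} and the choice of order, it lies in $B_\tau$. Define
\[
c(\tau)=\chi_\#(\zeta\frown\pi^*\kappa_\tau).
\]
For $|\tau|=1$ this chain has augmentation $1$ by \eqref{eq:zeta}. For $|\tau|\ge2$ we have $\partial(\zeta\frown\pi^*\kappa_\tau)=\zeta\frown\pi^*\delta\kappa_\tau$. This proves (S1).

Now let $|\tau|=d+1$, and let $\alpha$ be an integer $(d-1)$-cocycle of $\kk\langle\tau\rangle$. Extend $\chi^*\alpha$ by zero from $B_\tau$ to a cochain $\tilde\alpha$ of $B$. Lift $\kappa_\tau$ to an integer cochain $\tilde\kappa$ with the same support, and put
\[
\gamma=\pi^*\delta\tilde\kappa\smile\tilde\alpha .
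\]
This is an integer cochain of degree $(n-d)+(d-1)=n-1$, and $\delta\gamma=\pm\pi^*\delta\tilde\kappa\smile\delta\tilde\alpha$. If $\pi^*\delta\tilde\kappa$ is nonzero on the front face of an $n$-simplex, then its back $d$-face lies in $B_\tau$, by \eqref{eq:local} and the choice of order. There $\delta\tilde\alpha$ vanishes. So $\gamma$ is a cocycle, and \eqref{eq:zeta} gives
\[
0=\langle\gamma,\zeta\rangle=\sum_{\tau'}\langle\tilde\alpha,\zeta\frown\pi^*\kappa_{\tau'}\rangle=\alpha(z(\tau))
\qquad\text{in }\ff_2.
\]
This proves (S2).
\end{proof}

To pass to point configurations, it is convenient to let vectors vary continuously.

\begin{lemma}\label{lem:fields}
Take a $\Sigma$-cover of $S^n$ and continuous maps $f^w_i:A^w_i\to\rr^n$. Attach to $-A^w_i$ the map $x\mapsto-f^w_i(-x)$. Suppose that whenever $n+1$ of the sets $\pm A^w_i$ contain a point $x$, and their colors are distinct and form a face of $\kk$, the convex hull of their vectors at $x$ misses $0$. Then $\Sigma$ does not have $\FR(n)$. Moreover, there is a counterexample that satisfies \eqref{eq:disjoint} and in which {\rm(i)} and {\rm(ii)} cannot hold on any face of $\kk$.
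\end{lemma}

\begin{proof}
By compactness, these convex hulls stay at distance at least some $\varepsilon>0$ from $0$. Cover each $A^w_i$ by finitely many small closed subsets $D$. For each piece $D$ choose a vector $v_D$ at distance less than $\varepsilon$ from all values of $f^w_i$ on $D$. We may assume that any $n$ or fewer of these vectors are linearly independent and that their last coordinates are nonzero. Replacing $(D,v_D)$ by $(-D,-v_D)$ when necessary, we make $v_D$ a positive multiple of some $(x_D,1)$.

Give each piece its own index, with the point $x_D$, and use the empty set at that index for all other colors. The result is a $\Sigma$-cover satisfying \eqref{eq:disjoint}. A solution of (i) and (ii) on a face would place $0$ in the convex hull of the corresponding vectors $\pm v_D$. By Carath\'eodory's theorem and linear independence, it would do so with exactly $n+1$ of them. This contradicts the choice of $\varepsilon$.
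\end{proof}

In the next lemma each added color computes one absolute value. This resembles the encoding of complementarity problems as colorful linear programs \cite{MSa}. We use the classical fact that the functions $y\mapsto|\langle u,y\rangle|$ span a dense subspace of the even continuous functions on a Euclidean sphere \cite[Section 3.5]{Sch}.

\begin{lemma}\label{lem:linearize}
Suppose that $\dim\kk\le n$ and that the nerve $\nn$ of some $\Sigma$-cover of $S^n$ admits a continuous odd map $\Phi:|\nn|\to\rr^n\setminus\{0\}$. Then $\Sigma^{+s}$ fails $\FR(n+s)$ for all sufficiently large $s$.
\end{lemma}

\begin{proof}
Splitting the sets into smaller closed sets gives a nerve that maps equivariantly to $\nn$. We may therefore assume that there are vectors $q^w_i\in\rr^{n+1}$ with $\langle q^w_i,x\rangle>0$ for all $x\in A^w_i$. Realize $\nn$ in the boundary of the cross-polytope of $\rr^{W\times[m]}$, sending $(w,\pm,i)$ to $\pm e^w_i$. Let $q$ be the linear map with $q(e^w_i)=q^w_i$.

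Let $Z$ be the compact set of pairs $(x,y)$ such that $y$ lies in a face of $\nn$ whose sets all contain $x$. The matrix-valued function $E(y)=\Phi(y)q(y)^{\mathsf T}$ is even, and
\[
E(y)x=\langle q(y),x\rangle\,\Phi(y)\ne0\qquad\text{on }Z.
\]
Extend $E$ to an even continuous function on the boundary of the cross-polytope, extend it homogeneously, and approximate its entries as above. We obtain vectors $u_1,\dots,u_s$ and $n\times(n+1)$ matrices $M_1,\dots,M_s$ such that
\begin{equation}\label{eq:approx}
\sum_{j=1}^s|\langle u_j,y\rangle|\,M_jx\ne0\qquad\text{for all }(x,y)\in Z.
\end{equation}
Adding zero terms makes $s$ any larger number. Put $Ly=(\langle u_j,y\rangle)_{j\in[s]}$.

Write the points of $S^{n+s}$ as $(x,z)\in\rr^{n+1}\times\rr^s$. Replace $A^w_i$ by the closed set of points $(x,z)$ with $x=0$ or $x/\|x\|\in A^w_i$. Give the $j$-th new color the single set $\{z_j\ge0\}$. This is a $\Sigma^{+s}$-cover. For a sign $\epsilon$, attach the following vectors of $\rr^n\times\rr^s$:
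\begin{align*}
\Bigl(\sum_j|z_j|M_jx,\ \ \epsilon\|x\|Le^w_i+z\Bigr)&\quad\text{to the set replacing }\epsilon A^w_i,\\
(M_jx,\ \epsilon e_j)&\quad\text{to the set }\{\epsilon z_j\ge0\}.
\end{align*}
They have the symmetry required in Lemma~\ref{lem:fields}.

Suppose that a convex combination of $n+s+1$ such vectors at $(x,z)$, with colors forming a face, is zero. Since $\dim\kk\le n$, each new color $j$ occurs, with some sign $\epsilon_j$ and some coefficient $\mu_j\ge0$. Let $\lambda$ be the total coefficient of the old colors, and let $y$ be the corresponding combination of the vectors $\pm e^w_i$. Put $\nu_j=\lambda|z_j|+\mu_j$. Since $z_j=\epsilon_j|z_j|$, the combination equals
\[
\Bigl(\sum_j\nu_jM_jx,\ \ \bigl(\|x\|\langle u_j,y\rangle+\epsilon_j\nu_j\bigr)_{j\in[s]}\Bigr).
\]
The second component gives $\nu_j=\|x\|\,|\langle u_j,y\rangle|$.

If $x=0$ or $\lambda=0$, then all $\nu_j$ vanish. This forces all $\mu_j=0$, so $\lambda=1$ and $(x,z)=0$, which is impossible. Otherwise $(x/\|x\|,y/\lambda)\in Z$, and the first component is nonzero by \eqref{eq:approx}. Thus Lemma~\ref{lem:fields} applies.
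\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Clearly (b) implies (c). If (a) fails, apply Lemma~\ref{lem:linearize} to the structure $\Sigma^{+t}$ and the cover from Proposition~\ref{prop:extract}. Then $\Sigma^{+(t+s)}$ fails $\FR(d+t+s)$ for all large $s$, so (c) fails.
\end{proof}

\section{Undecidability without added colors}\label{sec:undecidable}

Let $\CC$ be a nonempty finite family of nonempty finite sets, none containing another. We call these sets \emph{contexts} and their elements \emph{letters}. Let $\Gamma(\CC)$ be the group generated by the letters and an element $J$, with the relations that the letters of each context commute and have product $J$. The element $J$ is central.

These groups are variants of the solution groups of linear system games \cite{CLS}. A \emph{solution group} is generated by finitely many elements of square $1$, including a central element $J_0$. Its other relations state that certain lists of generators commute and have product $1$ or $J_0$. Slofstra proved that no algorithm decides whether $J_0=1$ in a given solution group \cite[Corollary 3.3 and its proof]{Slo}. Solution groups have been related to fundamental groups before; see \cite{OR}.

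\begin{lemma}\label{lem:square}
It is undecidable whether $J$ is a square in $\Gamma(\CC)$.
\end{lemma}

\begin{proof}
Given a solution group $\Gamma_0$, put
\[
\Gamma=\langle\,\Gamma_0,y,J\mid J\text{ is central},\ [y,J_0]=1,\ y^2J_0=J\,\rangle .
\]
If $J_0=1$ in $\Gamma_0$, then $J=y^2$. Otherwise $\Gamma$ is the amalgam of $\Gamma_0\times\langle J\rangle$ and $\langle J_0\rangle\times\langle y\rangle\cong\zz_2\times\zz$ over $\langle J_0,J\rangle\cong\zz_2\times\zz$. A square root of $J$ would have a power fixing a vertex of the Bass--Serre tree, so it would be conjugate into a factor \cite{Ser}. But $J$ is central and is a square in neither factor. Hence $J$ is a square in $\Gamma$ exactly when $J_0=1$.

It remains to present $\Gamma$ in the form $\Gamma(\CC)$. Apart from the centrality of $J$, every relation of $\Gamma$ can be written as a \emph{clause}: a nonempty word in the generators other than $J$, whose letters commute and have product $1$ or $J$. For example, $[a,J_0]=1$ is the clause $aJ_0aJ_0=1$.

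For each generator $a\ne J$, add a letter $\bar a$ and the context $\{a,\bar a\}$. This makes $J$ central and $\bar a=Ja^{-1}$. Put $\bar{\bar a}=a$. To each clause with product $1$ append $a\bar a$, where $a$ is its first letter, so that its product becomes $J$. Finally, replace each occurrence of a letter $b$ in a clause by a fresh letter $b'$, and add the context $\{b',\bar b\}$, which forces $b'=b$. The clauses are now disjoint sets of at least three fresh letters, and we take them as contexts. No context contains another, and the group has not changed.
\end{proof}

We now associate a selection structure with $\CC$. Let $W$ consist of the triples $(C,a,k)$ with $a\in C\in\CC$ and $k\in[3]$. The three colors with given $C$ and $a$ form a \emph{block}. Let $U_C$ be the set of colors with context $C$. For a set $\Ss$ of one, two or three contexts, partition $\bigcup_{C\in\Ss}U_C$ into \emph{$\Ss$-classes} as follows.
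\begin{itemize}
\item If $|\Ss|=1$, the classes are the blocks.
\item If $\Ss=\{C,C'\}$, then for each $a\in C\cap C'$ the two blocks with letter $a$ form one class. All remaining colors form one further class.
\item If $|\Ss|=3$, there is a single class.
\end{itemize}
Each $\Ss$-class is a union of blocks and meets $U_C$ for every $C\in\Ss$. If $\Ss'\subseteq\Ss$, each $\Ss'$-class lies in an $\Ss$-class.

Let $\kk$ be generated by the three-element sets of colors that lie in one $\Ss$-class, where $\Ss$ is the set of contexts occurring in that three-element set. Let $\LL$ consist of the sets that contain some $U_C$. Theorem~\ref{thm:undecidable} follows from Lemma~\ref{lem:square} and the next proposition.

\begin{proposition}
The structure $\Sigma=(\kk,\LL)$ fails $\FR(2)$ if and only if $J$ is a square in $\Gamma=\Gamma(\CC)$.
\end{proposition}

\begin{proof}
\emph{Suppose that $J$ is a square.} Let $R$ be the compact set of complex vectors $(t_C\theta_{C,a})_{a\in C\in\CC}$ of the following form. The vector $t$ is a probability vector on $\CC$ whose support $\Ss$ has at most three elements. The $\theta_{C,a}$ have modulus $1$, and they agree for blocks in the same $\Ss$-class. The unit circle acts on $R$ by multiplication.

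The subspace $R_0$ where $\theta\equiv1$ is the $2$-skeleton of a simplex. It is simply connected, so we use it as a base point. Over the vertex $t_C=1$ lies a torus, whose coordinate circles give commuting elements of $\pi_1(R)$, one for each $a\in C$. Their product is the class of a circle orbit. Over the edge joining $C$ and $C'$ lies the product of that edge with the torus of $\{C,C'\}$-classes. It identifies the two loops of a common letter, and it identifies the two orbits. We obtain a homomorphism $\Gamma\to\pi_1(R)$ sending $J$ to the class of an orbit.

Write $J=g^2$. Let $\gamma$ be a loop at $r_0\in R_0$ representing the image of $g^{-1}$, and let $\eta(s)=e^{\pi is}r_0$ for $s\in[0,1]$. The path $\gamma\eta$ joins $r_0$ to $-r_0$. Followed by its negative, it defines an odd map $S^1\to R$. The homotopy $e^{\pi is}\gamma$ gives $\eta\,(-\gamma)\simeq\gamma\eta$, so this loop represents the image of $g^{-2}J=1$. Extend the map over one hemisphere, and then by symmetry, to an odd map $\rho:S^2\to R$.

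Give the color $(C,a,k)$ the single symmetric set $\{x:t_C(\rho(x))\ge1/3\}$, with the vector $\rho(x)_{C,a}\in\mathbb C=\rr^2$. These sets form a $\Sigma$-cover. If the colors of a triangle of $\kk$ are present at $x$, they lie in one class for the support of $t(\rho(x))$. Their vectors are then positive multiples of one unit vector. By Lemma~\ref{lem:fields}, $\FR(2)$ fails.

\smallskip
\emph{Suppose that $\FR(2)$ fails.} The linear map $(w,\pm,i)\mapsto\pm(x^w_i,1)$ then has no zero on the triangles of the nerve of some cover. Take a fine centrally symmetric triangulation $T$ of $S^2$. For each vertex $v$ choose a context $C(v)=C(-v)$ such that all colors of $U_{C(v)}$ are present at $v$.

For a simplex $\tau$, let $Y_\tau$ be generated by the triples of pairs $(w,v)$, with $v\in\tau$ and $w\in U_{C(v)}$, whose colors form a triangle of $\kk$. The union $Y$ of these complexes has the involution $(w,v)\mapsto(w,-v)$. Mapping $Y$ to the nerve as in the proof of Theorem~\ref{thm:nerve} and taking arguments, we get a continuous map $\Phi:|Y|\to\rr/\zz$ with $\Phi(-y)=\Phi(y)+\frac12$.

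Let $\Ss=\{C(v):v\in\tau\}$. We claim that the components of $Y_\tau$ correspond to the $\Ss$-classes and are simply connected. Each triangle lies over one class, so it suffices to examine the part of $Y_\tau$ over a class.
\begin{itemize}
\item If $|\Ss|=1$, this part is a join of three nonempty finite sets.
\item If $|\Ss|=2$, the triangles that use both contexts are the bases of a matroid of rank $3$. Its independence complex is simply connected \cite{Bjo} and contains every edge of this part.
\item If $|\Ss|=3$, this part contains the simply connected join of the three sets $U_C$. Any other edge lies within one $U_C$ and forms a triangle with a vertex outside $U_C$, so it can be pushed into the join.
\end{itemize}
This proves the claim. Hence $\Phi$ has a lift $\phi_\tau:|Y_\tau|\to\rr$ for each $\tau$.

For $v\in\tau$ and $a\in C(v)$, the difference $\phi_\tau-\phi_v$ is a constant integer $k(\tau,v,a)$ on the block of $a$ in $Y_v$. Define
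\[
g(\tau,v)=\prod_{a\in C(v)}a^{k(\tau,v,a)}\in\Gamma,\qquad h(u,v)=g(e,u)\,g(e,v)^{-1}\ \text{ for an edge }e=uv.
\]
Adding $1$ to $\phi_e$ on one component multiplies $g(e,u)$ and $g(e,v)$ on the right by the same element. That element is either a common letter or
\[
\prod_{a\in C(u)\setminus C(v)}a=\prod_{a\in C(v)\setminus C(u)}a .
\]
Thus $h(u,v)$ does not depend on $\phi_e$. For an edge of a triangle $\tau$ we may use the restriction of $\phi_\tau$, which gives $h(u,v)=g(\tau,u)g(\tau,v)^{-1}$. So the product of $h$ around each triangle is $1$. Since $S^2$ is simply connected, so is the product along every closed edge path.

Choose signs $\epsilon(v)=-\epsilon(-v)$, and choose the vertex lifts so that $\phi_{-v}(-y)=\phi_v(y)+\epsilon(v)/2$. Using the lift $\phi_e(-\,\cdot\,)+\frac12$ on $Y_{-e}$, we find $g(-e,-v)=g(e,v)J^{(1-\epsilon(v))/2}$. Therefore
\[
h(-u,-v)=h(u,v)\,J^{(\epsilon(v)-\epsilon(u))/2}.
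\]
Take an edge path from a vertex $v_0$ with $\epsilon(v_0)=1$ to $-v_0$, and let $b$ be the product of $h$ along it. The antipodal path has product $bJ^{-1}$. Together they form a closed path, so $b^2=J$.
\end{proof}

\section{Specializations of Theorem~\ref{thm:main}}\label{sec:special}

The sparse, matroid and chessboard corollaries of \cite{SobB} use admissible structures, so they are covered by Theorem~\ref{thm:main}. We describe two families that are in general not admissible.

For a pure $d$-dimensional complex, the weakest conceivable covering hypothesis is that the colors present at each point contain a facet. Under this hypothesis, admissibility forces $\kk$ to be a matroid. Indeed, for facets $B,B'$ and $v\in B$, the face $B\setminus v$ must extend to a facet inside $(B\setminus v)\cup B'\in\LL$, which is the exchange axiom. Selectors allow more.

\begin{corollary}[Fan--Radon theorem with a budget]\label{cor:budget}
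Let $M$ be a matroid on $W$ whose elements have real costs, and fix a real budget. Call an independent set of size $d+1$ \emph{affordable} if its total cost is at most the budget. Let $A^w_i\subseteq S^d$ be closed sets such that the colors present at each point contain an affordable set. Then, for any points $x^w_i\in\rr^{d-1}$, conditions {\rm(i)} and {\rm(ii)} hold for some $x$ and disjoint $P_+,P_-$ whose colors are distinct and form an affordable set.
\end{corollary}

\begin{proof}
Let $\kk$ be generated by the affordable sets, and let $\LL$ consist of their supersets. For $U\in\LL$, let $\kk_U$ be generated by the affordable subsets of $U$.

List the bases of the rank $d+1$ truncation of $M|U$ by increasing cost, breaking ties by a small generic perturbation of the costs. This order is a shelling, as shown by Heaton and Samper \cite{HS}. To see this, let $B'$ precede $B$. By the bijective exchange property \cite{Bru}, there is a bijection $f:B\setminus B'\to B'\setminus B$ such that each $B-u+f(u)$ is a basis, and one of these bases precedes $B$.

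The facets of $\kk_U$ form an initial segment of this order. Thus $\kk_U$ is shellable, and hence Cohen--Macaulay of dimension $d$. Apply Proposition~\ref{prop:family} and Theorem~\ref{thm:main}.
\end{proof}

For a small example, take $d=1$, the uniform matroid of rank $2$ on $[4]$, costs $0,1,1,2$, and budget $2$. The affordable pairs are $12,13,14,23$. The set $\{2,3,4\}\in\LL$ induces a disconnected graph, so this structure is not admissible.

Our second family concerns sparse covers, in which at most $k$ colors are absent at each point.

\begin{corollary}[Treewidth version]
Let $\kk$ be a graph of treewidth greater than $k$, and let $\LL=\{U:|W\setminus U|\le k\}$. Then $\Sigma=(\kk,\LL)$ has a $1$-selector mod $2$. Consequently $\Sigma^{+(d-1)}$ has $\FR(d)$ for every $d\ge1$.
\end{corollary}

\begin{proof}
By the theorem of Seymour and Thomas \cite{ST}, we can assign to each $X\subseteq W$ with $|X|\le k+1$ a component $\beta(X)$ of $\kk-X$, so that $\beta(X')\subseteq\beta(X)$ whenever $X\subseteq X'$. If $|X|\le k$, then $\beta(X)$ is not a single vertex $v$, since it contains $\beta(X\cup\{v\})$. So $\kk_U=\beta(W\setminus U)$ is a connected graph with at least one edge, and Proposition~\ref{prop:family} applies.
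\end{proof}

Admissibility would require the graph to stay connected after the removal of any $k$ vertices. For the $s\times s$ grid with $s\ge3$, it allows only $k\le1$, whereas the corollary allows $k=s-1$.

\section{A Volovikov-type theorem for selectors}\label{sec:volovikov}

Sober\'on's prime-power theorem in \cite{SobB} assumes $n$-admissibility. A selector is enough here as well.

\begin{theorem}\label{thm:volovikov}
Let $G=(\zz_p)^a$, $r=p^a$ and $n=(r-1)d$, and suppose that $\Sigma$ has an $n$-selector mod $p$. For every $\Sigma$-cover of $G^{*(n+1)}$ and all points $x^w_i\in\rr^{d-1}$, there are pairwise disjoint sets $P_g\subseteq W\times[m]$, for $g\in G$, such that
\[
\bigcap_{g\in G}\conv\{x^w_i:(w,i)\in P_g\}\ne\emptyset
\qquad\text{and}\qquad
\bigcap_{g\in G}\ \bigcap_{(w,i)\in P_g}gA^w_i\ne\emptyset .
\]
The colors of the pairs in $\bigcup_gP_g$ are distinct and form a face of $\kk$ with $n+1$ elements.
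\end{theorem}

\begin{proof}
We use the tensor construction of Sarkaria, B\'ar\'any and Onn \cite{Sar,BO}, as in \cite{SobB}. Put $\lambda_g=e_g-\frac1r\sum_he_h\in\rr^G$, and let $V$ be the tensor product of the span of the $\lambda_g$ with $\rr^d$. This representation has dimension $n$ and no nonzero fixed vector.

Apply Theorem~\ref{thm:nerve} to the simplexwise linear map $\Phi(w,g,i)=\lambda_g\otimes(x^w_i,1)$. Split an $n$-face containing a zero into sets $P_g$. The zero has the form $\sum_g\lambda_g\otimes y_g$, where $y_g$ is a nonnegative combination of the vectors $(x^w_i,1)$ with $(w,i)\in P_g$. The only linear dependence among the $\lambda_g$ is $\sum_g\lambda_g=0$, so all $y_g$ are equal, with last coordinate $1/r$. This gives a common point of the convex hulls. The other assertions hold by the definition of the nerve.
\end{proof}

By Proposition~\ref{prop:family}, Theorem~\ref{thm:volovikov} applies to all $n$-admissible structures and to matroids with a budget. For admissible structures, the assertions in \cite{SobB} about facets and repeated indices follow as they did for Theorem~\ref{thm:soberon}. We have proved a converse only for $G=\zz_2$.

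\section{An application to fair partitions}\label{sec:fair}

The ham sandwich theorem of \cite{SobB} extends to selectors, by the same reduction. For probability measures $\mu_1,\dots,\mu_m$ and a half-space $H^+$, put $b_i(H^+)=\mu_i(H^+)-\frac12$.

\begin{corollary}
Suppose that $\Sigma$ has a $d$-selector mod $2$, and take points $x^w_i\in\rr^{d-1}$. Let $\mu_1,\dots,\mu_m$ be absolutely continuous probability measures on $\rr^d$ with no common bisecting hyperplane. For each color $w$, let $\mathcal G_w$ be a closed set of hyperplanes, and assume that $\{w:H\in\mathcal G_w\}\in\LL$ for every hyperplane $H$.

Then there are a half-space $H^+$, a face $B\in\kk$ with $d+1$ elements, and a map $f:B\to[m]$ such that
\[
\partial H^+\in\mathcal G_w\quad\text{and}\quad|b_{f(w)}(H^+)|=\max_i|b_i(H^+)|\qquad\text{for all }w\in B.
\]
Moreover, the signs of the numbers $b_{f(w)}(H^+)$ define a Radon partition of the points $x^w_{f(w)}$, $w\in B$.
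\end{corollary}

\begin{proof}
Parametrize the closed half-spaces by $S^d$, with $\rr^d$ and $\emptyset$ at the poles. Let $A^w_i$ consist of the pole $\rr^d$ and the half-spaces with boundary in $\mathcal G_w$ on which $b_i=\max_j|b_j|$. These sets are closed and form a $\Sigma$-cover. Apply $\FR(d)$. Both $P_+$ and $P_-$ are nonempty, so the resulting point is not a pole. Since $\max_j|b_j|>0$ there, the signs of the numbers $b_{f(w)}$ agree with the partition into $P_+$ and $P_-$.
\end{proof}

For example, suppose that agent $w$ charges a fee and approves the cuts in $\mathcal G_w$. If every cut is approved by $d+1$ agents whose fees fit within a budget, then, by the proof of Corollary~\ref{cor:budget}, the group $B$ can be chosen within that budget.

\end{document}
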